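\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thrm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}

\title[A short proof of homogenization for the sprinkled NLS]{A short proof of homogenization for the nonlinear Schr\"odinger equation with sprinkled nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the homogenization and fluctuation theorems of Harrop-Griffiths and Ntekoume for the nonlinear Schr\"odinger equation with sprinkled nonlinearity. The first follows from an $L^2$ estimate in which the noise is only ever multiplied by a deterministic function, and the second from a central limit theorem for the forcing term.
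\end{abstract}

\maketitle

\section{Introduction}

Harrop-Griffiths, Killip, and Vi\c san \cite{HKV} proposed and solved the equation
\[
i\p_t\psi=-\p_x^2\psi+2|\psi|^2\psi\,d\mu,
\]
whose coupling constant is a random measure $\mu$ on the line, such as a Poisson process. A wave that is much longer than the spacing between the atoms of $\mu$ should respond only to their mean density, and so follow the cubic equation
\begin{equation}\label{NLS}\tag{NLS}
i\p_t\psi=-\p_x^2\psi+2|\psi|^2\psi.
\end{equation}
This was proved by Harrop-Griffiths and Ntekoume \cite{HN}, who also showed that the error is asymptotically Gaussian. Here we give short proofs of both results, with their hypotheses and conclusions unchanged.

The setting is as follows. The random measure $\mu$ is locally finite and stationary, it gives independent masses to disjoint sets, and its expectation is Lebesgue measure. By a theorem of Kingman \cite{K67}, it is distributed as a constant multiple of Lebesgue measure plus $\sum_j r_j\delta_{x_j}$, where the points $(x_j,r_j)$ form a Poisson process on $\R\times(0,\infty)$ with intensity $dx\,d\Lambda(r)$. As in \cite{HN}, the L\'evy measure $\Lambda$ is required to satisfy
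\begin{equation}\label{Levy}
\int_0^\infty r^2\,d\Lambda(r)=1\quad\text{and}\quad\int_0^\infty re^{ar}\,d\Lambda(r)<\infty\quad\text{for some $a>0$}.
\end{equation}
The unit Poisson process is the case $\Lambda=\delta_1$.

Given $0<\epsilon_n\to0$, let $\mu_n$ have the law of the measure $E\mapsto\epsilon_n\mu(E/\epsilon_n)$. Equivalently, for non-positive $f\in C_c(\R)$,
\begin{equation}\label{Laplace}
\E\exp\Bigl(\int f\,d\mu_n-\int f\,dx\Bigr)=\exp\Bigl(\tfrac1{\epsilon_n}\int\kappa(\epsilon_nf)\,dx\Bigr),
\end{equation}
where $\kappa(z)=\int_0^\infty(e^{rz}-1-rz)\,d\Lambda(r)$. For each $\psi_0\in H^1$, the problem
\begin{equation}\label{NLSn}\tag{NLS$_n$}
i\p_t\psi_n=-\p_x^2\psi_n+2|\psi_n|^2\psi_n\,d\mu_n,\qquad\psi_n(0)=\psi_0,
\end{equation}
almost surely has a global solution $\psi_n\in C(\R;H^1)$; see Section~\ref{s:prelim}. Throughout, $\psi\in C(\R;H^1)$ is the solution of \eqref{NLS} with the same initial data. The first result is \cite[Theorem 1.1]{HN}.

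\begin{thrm}[Homogenization]\label{t:hom}
For every $\psi_0\in H^1$, $T>0$, and $1\leq p<\infty$,
\[
\lim_{n\to\infty}\E\sup_{|t|\leq T}\|\psi_n(t)-\psi(t)\|_{H^1}^p=0.
\]
\end{thrm}

To describe the next order, set
\[
\nu_n=\tfrac1{\sqrt{\epsilon_n}}(d\mu_n-dx)\quad\text{and}\quad\varphi_n=\tfrac1{\sqrt{\epsilon_n}}(\psi_n-\psi).
\]
Let $\xi$ be real spatial white noise, so that $\xi(f)$ is a centered Gaussian of variance $\|f\|_{L^2}^2$ for real $f\in L^2$. Let $\varphi$ solve
\begin{equation}\label{lin}
i\p_t\varphi=-\p_x^2\varphi+4|\psi|^2\varphi+2\psi^2\bar\varphi+2|\psi|^2\psi\,\xi,\qquad\varphi(0)=0,
\end{equation}
which we construct in Section~\ref{s:fluct}. The second result is \cite[Theorem 1.2]{HN}.

\begin{thrm}[Fluctuations]\label{t:fluct}
For every $\psi_0\in H^1$, $T>0$, and $s>\frac12$, the law of $\varphi_n$ on $C([-T,T];H^{-s})$ converges weakly to that of $\varphi$.
\end{thrm}

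Homogenization of an oscillating coupling constant was studied earlier by Ntekoume \cite{N}, for bounded coefficients in two dimensions. Gaussian corrections for elliptic equations with random potentials were obtained in \cite{FOP,Bal}. For recent work on Schr\"odinger operators with point interactions or random potentials, see \cite{CCF,Meng}. The only earlier proofs of Theorems~\ref{t:hom} and~\ref{t:fluct} that we know of are those in \cite{HN}. They bound all moments of the local $H^{-s}$ norms of $\nu_n$ by a Haar expansion and a cumulant calculation, and build weighted spaces from these norms. Homogenization is then obtained from a dispersive $L^\infty$ estimate in those spaces. The fluctuation limit requires, in addition, a proof of tightness in $C([-T,T];H^{-s})$.

Let us explain how we avoid these steps. If $f$ is \emph{deterministic}, then the definition of the $H^{-s}$ norm gives
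\[
\E\|f\nu_n\|_{H^{-s}}^2=c_s\|f\|_{L^2}^2 .
\]
The difficulty is that in \eqref{NLSn} the noise is multiplied by $|\psi_n|^2\psi_n$, which depends on the noise and might concentrate where it is large. Our main observation is that this difficulty disappears from the $L^2$ estimate for $\psi_n-\psi$, because
\begin{equation}\label{key}
\Im\bigl[\overline{(\psi_n-\psi)}\,|\psi_n|^2\psi_n\bigr]=-\Im\bigl[\bar\psi\,|\psi_n|^2\psi_n\bigr].
\end{equation}
The right-hand side has the deterministic factor $\bar\psi$, which we attach to $\nu_n$. The rest is a test function, bounded in $H^1$ by the energy. Gronwall's inequality then gives convergence in $L^2$, with a rate. As in \cite{HN}, we pass to $H^1$ by the classical device of using the conservation laws. We need only a lower bound on the potential energy, so here too we may insert a deterministic cutoff. Neither step uses a weighted estimate, a dispersive estimate, or independence; see Remark~\ref{r:general}.

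For Theorem~\ref{t:fluct}, we write $\varphi_n$ exactly as a fixed continuous function of $\psi_n$ and the forcing term $|\psi_n|^2\psi_n\nu_n$. The Hilbert-space-valued random variables $|\psi|^2\psi\,\nu_n$ all have the same covariance, so their central limit theorem reduces to the scalar one. It remains to replace $\psi$ by $\psi_n$ in the forcing term. For this one step we use a Lipschitz envelope of the noise and the corresponding weighted mass. That idea is due to \cite{HKV}, and was applied to $\nu_n$ in \cite{HN}. Our version of it uses Doob's inequality and needs only second moments.

Section~\ref{s:prelim} collects elementary facts about $\nu_n$ and states the well-posedness theorem of \cite{HKV}, which defines $\psi_n$. No result of \cite{HN} is used. Theorem~\ref{t:hom} is proved in Section~\ref{s:hom} and Theorem~\ref{t:fluct} in Section~\ref{s:fluct}.

\section{Preliminaries}\label{s:prelim}

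Fix $\psi_0\in H^1$ and $T>0$. Discarding finitely many terms, we assume $\epsilon_n\leq1$. Implicit constants may depend on $\Lambda$, $\psi_0$, $T$, and $s$, but never on $n$ or on the sample. We abbreviate $C([-T,T];X)$ to $C_TX$ and $L^p([-T,T];X)$ to $L^p_TX$, and write $\nu_n(f)=\int f\,d\nu_n$.

With the unitary Fourier transform, $\|f\|_{H^s}^2=\int(1+\theta^2)^s|\hat f(\theta)|^2\,d\theta$. Recall that $H^1$ is an algebra and that $\|f\|_{L^\infty}\leq\|f\|_{H^1}$. Duality and interpolation give
\begin{equation}\label{product}
\|fg\|_{H^{-s}}\lesssim\|f\|_{H^1}\|g\|_{H^{-s}}\quad\text{for }|s|\leq1.
\end{equation}
For $s>\frac12$, finite measures embed continuously in $H^{-s}$, as their Fourier transforms are bounded. If a locally finite complex measure $\sigma$ lies in $H^{-1}$ and $g\in H^1$ is $|\sigma|$-integrable, then $\int g\,d\sigma$ equals the duality pairing, as one sees by truncating and mollifying $g$.

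We write $N(z)=|z|^2z$, and will use the identity
\begin{equation}\label{algebra}
N(z)-N(\zeta)=\bigl(|z|^2+|\zeta|^2\bigr)(z-\zeta)+z\zeta\,\overline{(z-\zeta)}.
\end{equation}

\begin{lem}\label{l:scalar}
Let $f$ be a bounded, integrable Borel function. Then $\E\,\nu_n(f)=0$ and
\begin{equation}\label{variance}
\E|\nu_n(f)|^2=\|f\|_{L^2}^2.
\end{equation}
If $f$ is real, then $\nu_n(f)\to\xi(f)$ in distribution. If $0\leq f\leq a$, then
\begin{equation}\label{exp}
\E\exp\Bigl(\int f\,d\mu_n\Bigr)\leq\exp\bigl(C\|f\|_{L^1}\bigr),
\end{equation}
where $C$ depends only on $a$ and $\Lambda$.
\end{lem}

\begin{proof}
By Campbell's formula for Poisson processes \cite[Section 3.2]{K93}, the identity \eqref{Laplace} holds for all bounded, integrable Borel functions that are purely imaginary or take values in $[0,a]$. Thus, for real $f$ and $\lambda$,
\[
\E e^{i\lambda\nu_n(f)}=\exp\Bigl(\tfrac1{\epsilon_n}\int\kappa\bigl(i\lambda\sqrt{\epsilon_n}f\bigr)\,dx\Bigr).
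\]
By \eqref{Levy}, we have $|\kappa(iy)|\leq\frac12y^2$ for real $y$, and $\kappa(iy)/y^2\to-\frac12$ as $y\to0$. By dominated convergence, the exponent is $-\frac12\lambda^2\|f\|_{L^2}^2+o(\lambda^2)$ as $\lambda\to0$, and it tends to $-\frac12\lambda^2\|f\|_{L^2}^2$ as $n\to\infty$. This gives the mean, the variance, and the limit law. For complex $f$, take real and imaginary parts. Finally, \eqref{exp} follows from \eqref{Laplace} and the bound $\kappa(z)\leq z\int re^{ar}\,d\Lambda(r)$ for $0\leq z\leq a$.
\end{proof}

The next identity takes the place of the moment bounds in \cite[Proposition 2.8]{HN}. It is well known for white noise.

\begin{lem}\label{l:iso}
Let $s>\frac12$, let $\eta$ be $\nu_n$ or $\xi$, and let $f\in H^1$ be deterministic. Then
\begin{equation}\label{iso}
\E\|f\eta\|_{H^{-s}}^2=c_s\|f\|_{L^2}^2,\quad\text{where}\quad c_s=\tfrac1{2\pi}\int(1+\theta^2)^{-s}\,d\theta.
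\end{equation}
When $\eta=\nu_n$, we may also take $f$ to be the indicator function of a bounded interval.
\end{lem}

\begin{proof}
If $f$ is a test function or such an indicator, then $\widehat{f\eta}(\theta)=(2\pi)^{-1/2}\eta(fe^{-i\theta x})$ has second moment $\frac1{2\pi}\|f\|_{L^2}^2$. Integrating in $\theta$ gives \eqref{iso}. In particular $\eta\in H^{-1}_{\mathrm{loc}}$ almost surely, so $f\eta$ is a distribution depending continuously on $f\in H^1$. If test functions $f_j$ converge to $f$ in $H^1$, then $f_j\eta$ is Cauchy in $L^2(d\bbP;H^{-s})$, and its limit must be $f\eta$.
\end{proof}

The solutions are provided by the following deterministic result.

\begin{thrm}[{\cite[Theorem 1.4 and Lemma 2.3]{HKV}}]\label{t:HKV}
Let $\sigma$ be a positive Borel measure on $\R$, put $Y_\ell=\sigma([\ell-\frac12,\ell+\frac12))$, and suppose that
\[
\omega(k)=4+\sup_{\ell\in\Z}\bigl[Y_\ell^2-|k-\ell|\bigr],\qquad k\in\Z,
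\]
is finite. Extend $\omega$ to $\R$ by linear interpolation, and let $\mathcal X=H^1\cap L^2(\omega\,dx)$. Then $\mathcal X$ embeds continuously in $L^2(d\sigma)$. If $\psi_0\in\mathcal X$, there is a unique $v\in C(\R;\mathcal X)$ with
\[
v(t)=e^{it\p_x^2}\psi_0-2i\int_0^te^{i(t-\tau)\p_x^2}\bigl[N(v(\tau))\,d\sigma\bigr]\,d\tau,
\]
and it conserves $\int|v|^2\,dx$ and $\int|\p_xv|^2\,dx+\int|v|^4\,d\sigma$.
\end{thrm}

Taking $\sigma$ to be Lebesgue measure gives $\psi$. For $\sigma=\mu_n$ we check the hypotheses as in \cite{HKV}. Since $Y_\ell^2-|k-\ell|\leq Y_\ell^6/|k-\ell|^2$ for $\ell\neq k$, the bound \eqref{exp} gives $\sup_k\E\,\omega(k)<\infty$. Hence, almost surely, $\omega$ is finite and $\psi_0\in\mathcal X$. This defines $\psi_n$.

The weight $\omega$ will not appear again, and we retain only two consequences of the theorem. First, $t\mapsto N(\psi_n(t))\,d\mu_n$ is continuous with values in the finite measures. Therefore $\psi_n\in C(\R;H^1)\cap C^1(\R;H^{-1})$ and \eqref{NLSn} holds in $H^{-1}$. The same is true of $\psi$ and \eqref{NLS}. This regularity justifies the differentiation of $L^2$ norms below. Second, the quantities
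\begin{equation}\label{K}
K_n^2=\|\psi_n(t)\|_{H^1}^2+\int|\psi_n(t)|^4\,d\mu_n\quad\text{and}\quad K^2=\|\psi(t)\|_{H^1}^2+\int|\psi(t)|^4\,dx
\end{equation}
do not depend on $t$. Evaluating at $t=0$ and applying \eqref{exp} to a small multiple of $|\psi_0|^4$, we find $c>0$ with $\sup_n\E e^{cK_n^2}<\infty$. In particular,
\begin{equation}\label{Kmoments}
\sup_n\E e^{\lambda K_n}<\infty\quad\text{for every }\lambda>0.
\end{equation}

\section{Homogenization}\label{s:hom}

The difference $u_n=\psi_n-\psi$ vanishes at $t=0$ and satisfies
\begin{equation}\label{difference}
i\p_tu_n=-\p_x^2u_n+2\bigl[N(\psi_n)-N(\psi)\bigr]+2\sqrt{\epsilon_n}\,N(\psi_n)\nu_n.
\end{equation}

\begin{prop}\label{p:L2}
We have $\E\|u_n\|_{C_TL^2}^2\lesssim\sqrt{\epsilon_n}$.
\end{prop}

\begin{proof}
Pair \eqref{difference} with $\bar u_n$ and take imaginary parts. By \eqref{algebra} and \eqref{key},
\[
\tfrac d{dt}\|u_n\|_{L^2}^2=4\Im\int\psi_n\psi\,\bar u_n^2\,dx-4\sqrt{\epsilon_n}\,\Im\nu_n\bigl(\bar\psi N(\psi_n)\bigr).
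\]
We regard the last term as the pairing of $\bar\psi\nu_n\in H^{-1}$ with $N(\psi_n)\in H^1$. Using \eqref{K}, we obtain
\[
\Bigl|\tfrac d{dt}\|u_n\|_{L^2}^2\Bigr|\leq4KK_n\|u_n\|_{L^2}^2+C\sqrt{\epsilon_n}\,K_n^3\,\|\bar\psi\nu_n\|_{H^{-1}}.
\]
Gronwall's inequality gives
\[
\|u_n\|_{C_TL^2}^2\lesssim\sqrt{\epsilon_n}\,K_n^3e^{4TKK_n}\int_{-T}^T\|\bar\psi(t)\nu_n\|_{H^{-1}}\,dt.
\]
Now take expectations and apply the Cauchy--Schwarz inequality, \eqref{Kmoments}, and \eqref{iso}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hom}]
Let $\delta>0$. As $\{\psi(t):|t|\leq T\}$ is compact in $H^1$, there are a cutoff $\chi\in C_c^\infty(\R)$ with $0\leq\chi\leq1$ and a mollification $\tilde\psi\in C_TH^2$ of $\psi$, both deterministic, such that
\[
\sup_{|t|\leq T}\int(1-\chi)|\psi(t)|^4\,dx\leq\delta\quad\text{and}\quad\|\psi-\tilde\psi\|_{C_TH^1}\leq\delta.
\]
Expanding the square and using \eqref{K}, at each time we have
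\[
\|u_n\|_{H^1}^2=\bigl[K_n^2-K^2\bigr]+\Bigl[\int|\psi|^4\,dx-\int|\psi_n|^4\,d\mu_n\Bigr]-2\Re\langle\psi,u_n\rangle_{H^1}.
\]
Write $L_n=K+K_n$, so that $\|u_n\|_{H^1}\leq L_n$. The first bracket equals $\sqrt{\epsilon_n}\,\nu_n(|\psi_0|^4)$. Since $\mu_n$ is positive, the second is at most
\begin{multline*}
\delta+\int\chi\bigl(|\psi|^4-|\psi_n|^4\bigr)\,dx-\sqrt{\epsilon_n}\,\nu_n\bigl(\chi|\psi_n|^4\bigr)\\
\leq\delta+CL_n^3\|u_n\|_{L^2}+C\sqrt{\epsilon_n}\,L_n^4\|\chi\nu_n\|_{H^{-1}}.
\end{multline*}
For the last term, $|\langle\psi,u_n\rangle_{H^1}|\leq\delta L_n+\|\tilde\psi\|_{H^2}\|u_n\|_{L^2}$. Altogether,
\begin{align*}
\|u_n\|_{C_TH^1}^2&\lesssim\delta(1+L_n)+\bigl[L_n^3+\|\tilde\psi\|_{C_TH^2}\bigr]\|u_n\|_{C_TL^2}\\
&\quad+\sqrt{\epsilon_n}\,\Bigl[\bigl|\nu_n(|\psi_0|^4)\bigr|+L_n^4\|\chi\nu_n\|_{H^{-1}}\Bigr],
\end{align*}
with a constant independent of $\delta$. By \eqref{Kmoments}, every moment of $L_n$ is bounded uniformly in $n$. The Cauchy--Schwarz inequality, Proposition~\ref{p:L2}, \eqref{variance}, and \eqref{iso} therefore yield $\limsup_n\E\|u_n\|_{C_TH^1}^2\lesssim\delta$. As $\delta$ was arbitrary, this proves the case $p=2$. For any $p\geq1$,
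\[
\E\|u_n\|_{C_TH^1}^p\leq\Bigl(\E\|u_n\|_{C_TH^1}^2\Bigr)^{\frac12}\Bigl(\E L_n^{2p-2}\Bigr)^{\frac12}\to0.\qedhere
\]
\end{proof}

\begin{rem}\label{r:general}
The law of $\mu_n$ entered the construction of $\psi_n$ and the proof above only through \eqref{exp} and the upper bound $\E|\nu_n(f)|^2\leq C\|f\|_{L^2}^2$. Theorem~\ref{t:hom} thus holds for any sequence of random measures obeying these two bounds, whether or not they are stationary or have independent increments. The question of enlarging the class of measures was raised in \cite{HN}.
\end{rem}

\section{Fluctuations}\label{s:fluct}

We fix $\frac12<s\leq1$. The case $s>1$ of Theorem~\ref{t:fluct} follows from the embedding $H^{-1}\subseteq H^{-s}$. Let $\cH=L_T^2H^{-s}$, viewed as a real Hilbert space.

\begin{lem}\label{l:linear}
For each $v\in C_TH^1$ and $F\in\cH$ there is a unique $z=\cS(v,F)$ in $C_TH^{-s}$ satisfying
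\begin{equation}\label{Volterra}
z(t)=-2i\int_0^te^{i(t-\tau)\p_x^2}\Bigl[\bigl(|v|^2+|\psi|^2\bigr)z+v\psi\bar z+F\Bigr](\tau)\,d\tau.
\end{equation}
The map $\cS\colon C_TH^1\times\cH\to C_TH^{-s}$ is continuous.
\end{lem}

\begin{proof}
Write \eqref{Volterra} as $z=V_vz+DF$, where $D\colon\cH\to C_TH^{-s}$ is bounded. By \eqref{product}, $V_v$ is a bounded real-linear operator on $C_TH^{-s}$ that depends continuously on $v$ in operator norm, and
\[
\|(V_vz)(t)\|_{H^{-s}}\leq C_v\Bigl|\int_0^t\|z(\tau)\|_{H^{-s}}\,d\tau\Bigr|.
\]
Iterating gives $\|V_v^j\|\leq(C_vT)^j/j!$, so $1-V_v$ is invertible. Since inversion is continuous, so is $\cS(v,F)=(1-V_v)^{-1}DF$.
\end{proof}

By \eqref{iso}, both $N(\psi)\nu_n$ and $N(\psi)\xi$ belong to $L^2(d\bbP;\cH)$. With $v=\psi$ and $F=N(\psi)\xi$, equation \eqref{Volterra} is the Duhamel form of \eqref{lin}, which is therefore uniquely solvable almost surely. Dividing \eqref{difference} by $\sqrt{\epsilon_n}$ and using \eqref{algebra} shows that $\varphi_n$ also solves an equation of the form \eqref{Volterra}. Precisely,
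\begin{equation}\label{representation}
\varphi=\cS\bigl(\psi,N(\psi)\xi\bigr)\quad\text{and}\quad\varphi_n=\cS\bigl(\psi_n,N(\psi_n)\nu_n\bigr).
\end{equation}
It remains to find the limit of the forcing terms. We begin with $\psi$ in place of $\psi_n$.

\begin{lem}\label{l:CLT}
The sequence $X_n=N(\psi)\nu_n$ converges in distribution in $\cH$ to $X=N(\psi)\xi$.
\end{lem}

\begin{proof}
Every continuous real-linear functional on $\cH$ has the form $\ell(F)=\Re\iint gF\,dx\,dt$ with $g\in L_T^2H^s$, the $x$-integral being a duality pairing. As $H^s\subseteq C_0(\R)$, the function
\[
h=\Re\int_{-T}^Tg(t)N(\psi(t))\,dt
\]
is continuous, bounded, and integrable. Almost surely, $\ell(X_n)=\nu_n(h)$ and $\ell(X)=\xi(h)$. Indeed, this is clear when $g$ and $N(\psi)$ are replaced by test functions, and it extends by density using \eqref{variance} and \eqref{iso}. Lemma~\ref{l:scalar} now shows that $\ell(X_n)\to\ell(X)$ in distribution and that $\E\,\ell(X_n)^2=\E\,\ell(X)^2$ for all $n$.

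Let $P_J$ project onto the first $J$ vectors of an orthonormal basis of $\cH$. The first of these facts implies that $P_JX_n\to P_JX$ in distribution. The second, summed over the remaining coordinates, gives
\[
\E\|(1-P_J)X_n\|_{\cH}^2=\E\|(1-P_J)X\|_{\cH}^2.
\]
Hence, for every bounded $1$-Lipschitz function $G$ on $\cH$,
\[
\limsup_{n\to\infty}\bigl|\E G(X_n)-\E G(X)\bigr|\leq2\Bigl(\E\|(1-P_J)X\|_{\cH}^2\Bigr)^{\frac12},
\]
and the right-hand side tends to zero as $J\to\infty$.
\end{proof}

To compare $N(\psi_n)\nu_n$ with $X_n$, we need a bound on $f\nu_n$ that allows $f$ to be random. The weight below is a variant of the envelopes in \cite{HKV,HN}.

\begin{lem}\label{l:weight}
There are random $1$-Lipschitz functions $w_n\colon\R\to[1,\infty)$ with $\sup_{n,x}\E\,w_n(x)^2<\infty$ such that, almost surely,
\begin{equation}\label{multiplier}
\|f\nu_n\|_{H^{-s}}\leq2\int w_n^{3/2}\bigl(|f|+|f'|\bigr)\,dx\quad\text{for all }f\in H^1.
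\end{equation}
\end{lem}

\begin{proof}
Fix $n$. For $k\in\Z$ and $y\in[k,k+1]$, let
\[
B_k(y)=\one_{(k,y]}\,\nu_n\quad\text{and}\quad Z_k=\sup_{y\in[k,k+1]}\|B_k(y)\|_{H^{-s}}.
\]
The $H^{-s}$-valued process $B_k$ is right-continuous and has centered independent increments, so its norm is a submartingale. Doob's inequality and \eqref{iso} give $\E Z_k^2\leq4c_s$. By stationarity, the $Z_k$ are identically distributed. The fundamental theorem of calculus gives
\[
\one_{(k,k+1]}f\nu_n=f(k+1)B_k(k+1)-\int_k^{k+1}f'(y)B_k(y)\,dy,
\]
and $|f(k+1)|\leq\int_k^{k+1}(|f|+|f'|)\,dx$. Summing over $k$, we obtain
\[
\|f\nu_n\|_{H^{-s}}\leq2\sum_{k\in\Z}Z_k\int_k^{k+1}\bigl(|f|+|f'|\bigr)\,dx.
\]
Thus \eqref{multiplier} holds with
\[
w_n(x)=1+\sup_{k\in\Z}\bigl(Z_k^{2/3}-d_k(x)\bigr)_+,\quad\text{where}\quad d_k(x)=\operatorname{dist}\bigl(x,[k,k+1]\bigr).
\]
For $r\geq0$, at most $2r+2$ integers $k$ satisfy $d_k(x)<r$. Bounding the supremum by a sum, we find that
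\[
\E\bigl(w_n(x)-1\bigr)^2\leq\sum_{k\in\Z}\E\bigl(Z_0^{2/3}-d_k(x)\bigr)_+^2\leq2\,\E\bigl[Z_0^2+Z_0^{4/3}\bigr]\lesssim1.
\]
In particular $w_n(0)<\infty$ almost surely. As a supremum of $1$-Lipschitz functions, $w_n$ is then finite and $1$-Lipschitz.
\end{proof}

\begin{prop}\label{p:remainder}
The sequence $[N(\psi_n)-N(\psi)]\nu_n$ converges to zero in probability in $\cH$.
\end{prop}

\begin{proof}
Write $w=w_n$. We first bound the weighted mass, following \cite{HKV}. Let $v$ be $\psi_n$ or $\psi$, and let $\rho=\min\{w,R\}$ for some $R\geq1$. The nonlinearity does not contribute to the derivative of $\|\rho v\|_{L^2}^2$, because $\bar vN(v)$ is real. Hence
\[
\Bigl|\tfrac d{dt}\|\rho v\|_{L^2}^2\Bigr|=4\Bigl|\Im\int\rho\rho'\,\bar v\,\p_xv\,dx\Bigr|\leq4\|\rho v\|_{L^2}\|v\|_{H^1}.
\]
Integrating and sending $R\to\infty$ gives $\|wv(t)\|_{L^2}\leq\|w\psi_0\|_{L^2}+2T\|v\|_{C_TH^1}$ for $|t|\leq T$. So, at all such times, each $f\in\{\psi_n,\psi,u_n\}$ satisfies
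\[
\|wf\|_{L^2}+\|f\|_{H^1}\leq A_n:=2\|w\psi_0\|_{L^2}+(1+2T)(K+K_n).
\]
Since $w\geq1$ and $|w'|\leq1$, it also satisfies
\[
\|w^{1/2}f\|_{L^\infty}^2\leq\int\bigl|(w|f|^2)'\bigr|\,dx\leq3\|wf\|_{L^2}\|f\|_{H^1}\leq3A_n\|f\|_{H^1}.
\]

Now put $G=N(\psi_n)-N(\psi)$ and $U=|\psi_n|+|\psi|$. By \eqref{algebra},
\[
|G|+|\p_xG|\lesssim U^2\bigl(|u_n|+|\p_xu_n|\bigr)+U|u_n|\bigl(|\p_x\psi_n|+|\p_x\psi|\bigr).
\]
We insert this into \eqref{multiplier} and apply H\"older's inequality. For $|t|\leq T$,
\[
\|G\nu_n\|_{H^{-s}}\lesssim\|wU\|_{L^2}\Bigl[\|w^{1/2}U\|_{L^\infty}\|u_n\|_{H^1}+A_n\|w^{1/2}u_n\|_{L^\infty}\Bigr]\lesssim A_n^{5/2}\|u_n\|_{C_TH^1}^{1/2}.
\]
As $\psi_0$ is deterministic, Lemma~\ref{l:weight} and \eqref{Kmoments} give $\sup_n\E A_n^2<\infty$. By Theorem~\ref{t:hom}, the right-hand side therefore tends to zero in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fluct}]
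We work in the separable space $C_TH^1\times\cH$. By Lemma~\ref{l:CLT}, the pair $(\psi,N(\psi)\nu_n)$ converges in distribution to $(\psi,N(\psi)\xi)$. By Theorem~\ref{t:hom} and Proposition~\ref{p:remainder}, its distance from $(\psi_n,N(\psi_n)\nu_n)$ tends to zero in probability. Convergence in distribution is preserved by such perturbations and by continuous maps \cite[Theorems 3.1 and 2.7]{Bil}. Applying the continuous map $\cS$ and recalling \eqref{representation}, we conclude that $\varphi_n\to\varphi$ in distribution in $C_TH^{-s}$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Bal}
G.~Bal, \emph{Central limits and homogenization in random media}, Multiscale Model. Simul. \textbf{7} (2008), 677--702.

\bibitem{Bil}
P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, New York, 1999.

\bibitem{CCF}
D.~Cafiero, M.~Correggi, and D.~Fermi, \emph{Homogenization of point interactions}, preprint, arXiv:2603.21400.

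\bibitem{FOP}
R.~Figari, E.~Orlandi, and G.~Papanicolaou, \emph{Mean field and Gaussian approximation for partial differential equations with random coefficients}, SIAM J. Appl. Math. \textbf{42} (1982), 1069--1077.

\bibitem{HKV}
B.~Harrop-Griffiths, R.~Killip, and M.~Vi\c san, \emph{The nonlinear Schr\"odinger equation with sprinkled nonlinearity}, Nonlinearity \textbf{38} (2025), no.~9, 095020; arXiv:2405.01246.

\bibitem{HN}
B.~Harrop-Griffiths and M.~Ntekoume, \emph{Homogenization for the nonlinear Schr\"odinger equation with sprinkled nonlinearity}, preprint, arXiv:2505.00589.

\bibitem{K67}
J.~F.~C. Kingman, \emph{Completely random measures}, Pacific J. Math. \textbf{21} (1967), 59--78.

\bibitem{K93}
J.~F.~C. Kingman, \emph{Poisson Processes}, Oxford University Press, 1993.

\bibitem{Meng}
F.~Meng, \emph{Stochastic homogenization of Schr\"odinger equations with exponentially mixing sub-Gaussian potentials}, preprint, arXiv:2611.03014.

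\bibitem{N}
M.~Ntekoume, \emph{Homogenization for the cubic nonlinear Schr\"odinger equation on $\R^2$}, Comm. Partial Differential Equations \textbf{45} (2020); arXiv:1806.05778.

\end{thebibliography}

\end{document}
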